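\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{constr}{Construction}
\newtheorem{example}{Example}
\newtheorem{note}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{On Universal Families of MDS Convertible Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A storage system that adapts its redundancy converts the same data many times, so the final code of one conversion is the initial code of the next. Known bandwidth-optimal convertible codes are designed for a single step. We ask whether one MDS code can be fixed for each choice of parameters so that all conversions among these codes are optimal. For merges, splits and changes of redundancy, we determine exactly when this is possible.

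We construct a family with one code for every dimension $k\le K$ and redundancy $r\le R$. Every conversion in the family can be carried out with optimal access cost, and every member has optimal repair bandwidth for all numbers of failures and helpers. Every merge, change of redundancy and split can be carried out with optimal bandwidth, except for splits $(k,r)\to(k',r')$ with $r'<k'<r$. We prove that this exception is unavoidable: for each such split there are three conversions that no codes, linear or not, can make optimal together. The family also handles dimensions that do not divide one another. For fixed $R$, a variant with sub-packetization polynomial in $K$ comes within a factor $1+\varepsilon$ of the same conversion bandwidths.
\end{abstract}
\begin{IEEEkeywords}
Distributed storage, convertible codes, MDS codes, regenerating codes, access cost, bandwidth cost
\end{IEEEkeywords}

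\section{Introduction}
A system that protects $k$ data disks with $r$ parity disks can save space by retuning $k$ and $r$ as failure rates and workloads change~\cite{KRG,Morph}. Maturana and Rashmi~\cite{MR22} formalized such a change as a \emph{code conversion}, which we write as $(k,r)\to(k',r')$. Its cost is measured in two ways:
\begin{itemize}
\item[(a)] the \emph{access cost} counts the disks involved;
\item[(b)] the \emph{bandwidth cost} counts the data transferred.
\end{itemize}
The basic conversions are the \emph{merge}, with $k'=\lambda k$, and the \emph{split}, with $k=\lambda k'$, where $\lambda\ge2$.

A single conversion between MDS codes is by now well understood. The minimum access cost of linear codes is known for all parameters~\cite{MR22,MMR}, and for merges it is attained over fields of linear size~\cite{Kong,RKSVK}. In units of one disk, the minimum read bandwidth of a merge per initial codeword is~\cite{MR23}
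\begin{equation}\label{eq:merge}
\begin{cases}\min\{k,r'\},& r\ge r'\text{ or }k\le r',\\ r+k(1-r/r'),&\text{otherwise.}\end{cases}
\end{equation}
For a split it is
\begin{equation}\label{eq:split}
\begin{cases} k,& k'\le r',\\ k-r(k'/r'-1),& r\le r'<k',\\[1mm]
\lambda r'\dfrac{(\lambda-1)k'+r}{(\lambda-1)r'+r},& r'<r\le k'.\end{cases}
\end{equation}
The constructions for \eqref{eq:split} are due to~\cite{MRsplit}, and the matching bounds were completed in~\cite{SCR,WH1}. Wang and Hu~\cite{WH2} recently settled the remaining range $r'<k'<r$ for linear conversions.

Stored data, however, is converted repeatedly, and the later parameters are not known in advance. A system therefore needs one code for each pair $(k,r)$, with every conversion landing exactly on the code assigned to the new parameters. This is the analogue for conversion of exact repair. For access cost, the systematic Vandermonde codes of~\cite{MR22,MMR} in effect form such a family, over large fields~\cite{CMR}. For bandwidth, we know of no such result. The piggybacking construction of~\cite{MR23}, refined by Ramkumar, Kong, Sai, Vajha and Krishnan~\cite{RKSVK}, lets one initial code serve several final parameters, but its final code carries no piggybacks for the next step. In the split constructions, the two codes are built for each other. Yang, Cai, Lei and Tang~\cite{YCLT} combine optimal conversion with optimal single-disk repair, for one merge. It is thus unclear whether the one-step optima can be sustained over the lifetime of the data.

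\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|l|}\hline
Construction & Conversions served by one design & Optimal in & Sub-packetization\\\hline
Vandermonde~\cite{MR22,MMR} & all & access & $1$\\
GRS and Cauchy~\cite{Kong,RKSVK} & merges & access & $1$\\
Piggybacking~\cite{MR23,RKSVK} & merges out of one initial code & bandwidth & depends on the targets\\
Split codes~\cite{MRsplit,WH2} & one split & bandwidth & polynomial\\
MSR to MSR~\cite{YCLT} & one merge & access or bandwidth, repair & exponential\\\hline
\emph{Theorem~\ref{thm:main}} & all, in any sequence & access, bandwidth$^*$, repair & $2^{O(KR^2)}$\\
\emph{Theorem~\ref{thm:poly}} & all, in any sequence & access, bandwidth$^*$ up to $1+\varepsilon$ & $K^{O(R^4/\varepsilon)}$\\\hline
\end{tabular}
\caption{MDS convertible codes. The starred entries exclude the exceptional stripes of Definition~\ref{def:exc}.}
\end{table}

\subsection{Our Contributions}
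\begin{itemize}
\item[(1)] We construct a single family $\{\cC(k,r):k\le K,\ r\le R\}$ in which all conversions are access-optimal and all codes have optimal repair bandwidth (Theorem~\ref{thm:main}). It is bandwidth-optimal for all merges, all changes of $r$, and all splits outside $r'<k'<r$. For arbitrary $k$ and $k'$, it is bandwidth-optimal whenever $r'\ge r-1$, and more generally whenever no codeword is cut into pieces of certain exceptional sizes. Since every conversion ends in the family, these guarantees hold along any sequence of conversions.
\item[(2)] We show that no family can cover the missing splits (Theorem~\ref{thm:gap}). If $r'<k'<r$, then discarding parities, merging and splitting cannot all be optimal, whatever the alphabet and even for nonlinear codes. This characterizes the sets of dimensions and redundancies that admit an optimal family (Corollary~\ref{cor:iff}). In part of the exceptional range we also find the least possible split bandwidth, and our family attains it.
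\item[(3)] We reduce the sub-packetization. For fixed $R$ and $\varepsilon$, polynomial sub-packetization suffices for the conversion guarantees up to a factor $1+\varepsilon$ (Theorem~\ref{thm:poly}). For a single merge, sub-packetization $\lambda$ gives per-symbol access-optimality for all parameters over the same small fields as Reed--Solomon codes (Proposition~\ref{prop:small}). This answers the vector version of a question raised for scalar codes in~\cite{RKSVK}.
\end{itemize}
Our codes are stacks of scalar MDS codes whose coefficients vary from layer to layer, and disks send combinations across suitable groups of layers. This principle comes from the regenerating codes of Ye and Barg~\cite{YB}. Permuting layers to merge codewords of the same code was used in~\cite{YCLT}. What is new here is a set of layers closed under shifts and under changes of basis on each piece of a codeword, together with conversions that need only this closure.

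\subsection{Notation}
We write $[a:b]=\{a,\dots,b\}$, $[b]=[1:b]$ and $x^+=\max\{x,0\}$. Vectors are rows. For numbers $u_i$ and a set $A$, we put $u(A)=\sum_{i\in A}u_i$. Constants in $O_R(\cdot)$ may depend on $R$. For a conversion $(k,r)\to(k',r')$, we put $\delta=(r-r')^+$. All dimensions and redundancies are positive.

\subsection{Organization of the Paper}
Section~\ref{sec:pre} gives the model and the lower bounds for one conversion. Section~\ref{sec:access} treats access cost, and Section~\ref{sec:bw} presents the main construction. Section~\ref{sec:gap} proves the impossibility result. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:pre}
A \emph{$(k,r)$ code} is a systematic vector MDS code with data symbols $X_0,\dots,X_{k-1}$ and parity symbols $Y_1,\dots,Y_r$ in $\F_q^\alpha$. Thus any $k$ symbols determine the rest. The entries of a symbol are \emph{sub-symbols}, and $\alpha$ is the \emph{sub-packetization}. A codeword stored with one symbol per disk is a \emph{stripe}. Our constructions are linear, but our lower bounds do not assume linearity. Recall that a scalar code with generator matrix $[\mathbf I\ \mathbf P]$ is MDS exactly when $\mathbf P$ is \emph{superregular}, meaning that all its minors are nonzero.

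\subsection{Conversions and Families}
Let $k\ne k'$. A conversion $(k,r)\to(k',r')$ regroups the data disks of some initial stripes into final stripes. As in~\cite{MRsplit,SCR,WH2}, the data disks stay unchanged and all parity disks are replaced.

The data disks common to one initial stripe and one final stripe form a \emph{piece}. The table of piece sizes is the \emph{pattern} of the conversion. Each piece occupies consecutive positions, in the same order, in both of its stripes. Every pattern can be laid out in this way. In particular, a merge concatenates $\lambda$ stripes, and a split cuts a stripe into $\lambda$ consecutive parts.

A coordinator downloads from each old disk a function of its content, and then computes the new parities. The write costs are fixed by the parameters, so we count only the read costs. The \emph{access cost} is the number of disks that send something. The \emph{bandwidth} is the number of sub-symbols downloaded, divided by $\alpha$. A function with $M$ possible values counts as $\log_qM$ sub-symbols.

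\begin{defn}[Optimal Conversion]
A conversion is \emph{access-optimal} or \emph{bandwidth-optimal} if no conversion with the same parameters and pattern has a smaller cost of that kind. The competitor may use any $q$ and $\alpha$, and a different MDS code for each stripe. An access-optimal merge is \emph{per-symbol access-optimal}~\cite{RKSVK} if each new parity symbol is computed from one symbol of each initial stripe.
\end{defn}
Merges and splits have only one pattern. In other cases, an optimal conversion with a best pattern is optimal for its parameters.

Now let $k=k'$. If $r'\le r$, an optimal conversion simply discards $r-r'$ parity disks. If $r'>r$, the old disks are kept and $r'-r$ disks are added, which is a repair problem. By the cut-set bound~\cite{DGW,CJM}, rebuilding $h$ disks of an MDS code of dimension $k$ from $d$ others takes bandwidth at least
\begin{equation}\label{eq:cut}
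\min\Big\{k,\ \frac{hd}{h+d-k}\Big\}.
\end{equation}
Adding parities is the case $h=r'-r$, $d=k+r$.

\begin{defn}[Family]
A \emph{family} consists of one $(k,r)$ code $\cC(k,r)$ for each pair in a given set, all with the same $q$ and $\alpha$. A conversion in the family turns stripes of $\cC(k,r)$ into stripes of $\cC(k',r')$.
\end{defn}

\subsection{Lower Bounds for One Conversion}
Let $k\ne k'$, and consider one initial stripe, with pieces of sizes $\kappa_1\ge\kappa_2\ge\cdots$. Define
\begin{equation}\label{eq:phi}
\Phi=\max_{t\ge1}\ \frac{r\sum_{\ell\le t}(\kappa_\ell-r')^+}{tr'+\delta},
\end{equation}
where $t$ is at most the number of pieces. For merges and splits, $k-\Phi$ reduces to \eqref{eq:merge} and \eqref{eq:split} in the ranges stated there.

\begin{defn}[Exceptional Stripe]\label{def:exc}
The stripe is \emph{exceptional} if at least two of its pieces are larger than $r'$ and at least one piece has size strictly between $r'$ and $r$.
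\end{defn}
No stripe is exceptional in a merge, or when $r'\ge r-1$. In a split, the stripe is exceptional exactly when $r'<k'<r$.

The next two lemmas adapt arguments from~\cite{MMR,SCR,WH1,WH2}. We prove them because we need arbitrary piece sizes, nonlinear codes, and the last sentence of Lemma~\ref{lem:key}.

Fix the data of all other stripes, and let the data of our stripe be uniform. Measure entropy in units of $\alpha\log q$. Let $D_i$ and $W_j$ be the downloads from data disk $i$ and parity disk $j$, and put
\[
u_i=1-H(D_i)=H(X_i\mid D_i),\qquad \sigma_j=H(W_j)=1-H(Y_j\mid W_j),\qquad S=\sum_{j}\sigma_j\le r .
\]
The stripe contributes bandwidth at least $k-\sum_iu_i+S$.

\begin{lem}\label{lem:key}
Let $A$ and $E$ be sets of data positions such that no piece meets both, $A$ has at most $r'$ positions in each piece, and $|E|\le r$. For every $J\subseteq[r]$ with $|J|=|E|$,
\begin{equation}\label{eq:key}
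u(A)+u(E)\le S+\sum_{j\in J}(1-\sigma_j).
\end{equation}
If the parities indexed by $T\subseteq J$ are functions of the final parities, the sum may be restricted to $J\setminus T$.
\end{lem}
\begin{IEEEproof}
Let $B$ consist of all the $D_i$ and of the $X_i$ with $i\notin A\cup E$. By independence, $H(X_{A\cup E}\mid B)=u(A)+u(E)$. Together, $B$ and $W=(W_j)_j$ determine all final parities. A final stripe that meets $A$ has at most $r'$ unknown data symbols, so they also determine $X_A$. Given $Y_J$ in addition, the initial stripe has $k$ known symbols, which determine $X_E$. Hence $u(A)+u(E)\le H(W,Y_J\mid B)$, and this is at most the right side of \eqref{eq:key}. Under the last hypothesis, $Y_T$ is already determined by $B$ and $W$.
\end{IEEEproof}

\begin{lem}\label{lem:lower}
Each initial stripe contributes
\begin{itemize}
\item[(i)] access cost at least $k-(\kappa_1-r')^+$ if $r'\le r$, and at least $k$ otherwise;
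\item[(ii)] bandwidth at least $k-\Phi$ if it is not exceptional, and at least $k-(2-r'/r)\Phi$ if it is.
\end{itemize}
\end{lem}
\begin{IEEEproof}
(i) Let $V$ be the set of data disks not accessed, and let $y$ parity disks be accessed. The cost is $k-|V|+y$, so we may assume $|V|>y$. Take a piece $I$ with $v=|V\cap I|\ge1$. Choose $A\subseteq V\cap I$ of size $\min\{v,r'\}$ and $E\subseteq V\setminus I$ of size $\min\{|V|-v,y\}$. Choose $J$ among the accessed parities. Then \eqref{eq:key} gives $|A|+|E|\le y$. Since $A\neq\emptyset$, we must have $|E|=|V|-v$, and so $0<|V|-y\le v-|A|$. This forces $|A|=r'\le y\le r$ and $|V|-y\le\kappa_1-r'$.

(ii) Let $\bar u_\ell$ be the mean of $u_i$ over piece $\ell$. Apply \eqref{eq:key} with $E=\emptyset$ and with $\min\{\kappa_\ell,r'\}$ random positions of each piece as $A$. Averaging gives
\begin{equation}\label{eq:avg}
\sum_\ell\min\{\kappa_\ell,r'\}\,\bar u_\ell\le S .
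\end{equation}
Let $\mathcal L=\{\ell:\kappa_\ell>r'\}$. The saving $\sum_iu_i-S$ is therefore at most $\sum_{\ell\in\mathcal L}(\kappa_\ell-r')\bar u_\ell$, and we may assume $\mathcal L\ne\emptyset$.

Let $U$ and $u^*$ be the sum and the maximum of $\bar u_\ell$ over $\mathcal L$. Let $t(x)$ count the $\ell\in\mathcal L$ with $\bar u_\ell>x$. By \eqref{eq:phi},
\[
\sum_{\ell\in\mathcal L}(\kappa_\ell-r')\bar u_\ell=\int_0^{u^*}\sum_{\ell\in\mathcal L:\ \bar u_\ell>x}(\kappa_\ell-r')\,dx
\le\frac{\Phi}{r}\int_0^{u^*}\big(t(x)r'+\delta\big)\,dx=\frac{\Phi}{r}\,(r'U+\delta u^*).
\]
Since $r'U\le S\le r$, we always have $r'U+\delta u^*\le r+\delta$. This proves the exceptional case.

Otherwise we claim that $r'U+\delta u^*\le r$. This is clear if $\delta=0$ or $|\mathcal L|=1$. In the remaining case, every piece in $\mathcal L$ has size at least $r$. Take as $E$ a random $r$-subset of a piece attaining $u^*$, and as $A$ a random $r'$-subset of each other piece in $\mathcal L$. With $J=[r]$, \eqref{eq:key} gives $r'(U-u^*)+ru^*\le r$, as claimed.
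\end{IEEEproof}

\section{Access-Optimal Families}\label{sec:access}
All our families have the following form.

\begin{constr}\label{con:shift}
Let $\Omega$ be a finite set, $\tau$ a permutation of $\Omega$, and $p=(p_1,\dots,p_R):\Omega\to\F_q^R$ a map. Assume that for every $\omega\in\Omega$, the $K\times R$ matrix with rows $p(\omega),p(\tau\omega),\dots,p(\tau^{K-1}\omega)$ is superregular. Symbols are functions $\Omega\to\F_q$, so $\alpha=|\Omega|$. For a set $I$ of data positions, put
\[
z_I(\omega)=\sum_{i\in I}X_i(\tau^i\omega)\,p(\tau^i\omega)\in\F_q^R .
\]
For $k\le K$ and $r\le R$, the code $\cC(k,r)$ stores as $Y_1(\omega),\dots,Y_r(\omega)$ the first $r$ coordinates of $z_{[0:k-1]}(\omega)$.
\end{constr}

We call the sub-symbols $X_i(\tau^i\omega)$ and $Y_j(\omega)$ the \emph{layer} $\omega$. The layers partition the sub-symbols of a stripe, and each is a codeword of a scalar MDS code. Hence $\cC(k,r)$ is MDS. Also, for $r'<r$, discarding the last parities of $\cC(k,r)$ gives $\cC(k,r')$.

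\begin{lem}\label{lem:reduce}
To perform a conversion with $k\ne k'$, it suffices to learn the first $r'$ coordinates of $z_I(\omega)$ for every $\omega$ and every piece $I$ of every initial stripe.
\end{lem}
\begin{IEEEproof}
Suppose that $I$ occupies positions $I+b$ in its final stripe. Its contribution to the final parities in layer $\omega$ is given by the first $r'$ coordinates of $\sum_{i\in I}X_i(\tau^{i+b}\omega)p(\tau^{i+b}\omega)=z_I(\tau^b\omega)$. The final parities are sums of these contributions.
\end{IEEEproof}

\begin{thm}\label{thm:access}
In Construction~\ref{con:shift}, every conversion with $k\ne k'$ can be performed with optimal access cost, for every pattern. Merges with $r'\le\min\{k,r\}$ are per-symbol access-optimal.
\end{thm}
\begin{IEEEproof}
If $r'\le r$ and $\kappa_1>r'$, read the first $r'$ parities and all data outside a largest piece $I$. Subtraction gives the first $r'$ coordinates of $z_I$. Otherwise read all the data. By Lemma~\ref{lem:reduce} this suffices, and by Lemma~\ref{lem:lower} it is optimal. In a merge of stripes $0,\dots,\lambda-1$ with $r'\le\min\{k,r\}$, the $j$-th new parity is $\omega\mapsto\sum_\ell Y^{(\ell)}_j(\tau^{\ell k}\omega)$, at the optimal cost of $r'$ disks per stripe.
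\end{IEEEproof}

For pairwise non-proportional vectors $x_i,y_j\in\F_q^2$, the generalized Cauchy matrix $(1/\det(x_i,y_j))_{i,j}$ is superregular~\cite{RS}. Let $\Omega=\Z_K$ and $\tau(o)=o+1$, and let $p(o)$ be row $o$ of such a matrix. Then Theorem~\ref{thm:access} holds with $\alpha=K$ for every $q\ge K+R-1$. For one merge, fewer layers are enough.

\begin{prop}\label{prop:small}
Let $r'\le\min\{k,r\}$ and $q\ge\max\{k+r,\lambda k+r'\}-1$. There is a per-symbol access-optimal merge $(k,r)\to(\lambda k,r')$ over $\F_q$ with $\alpha=\lambda$.
\end{prop}
\begin{IEEEproof}
On the projective line over $\F_q$, choose disjoint sets $A_a$ ($a\in\Z_\lambda$) of size $k$ and $B$ of size $r'$. Extend $B$ to an $r$-set $B_a$ disjoint from $A_a$, with $B$ listed first. Layer $a$ of the initial code uses the generalized Cauchy matrix on $A_a\times B_a$. Layer $a$ of the final code takes the data of layer $a+\ell$ from stripe $\ell$, for each $\ell$, and has parities $\sum_\ell Y_j^{(\ell)}(a+\ell)$ for $j\le r'$. Its parity matrix is the generalized Cauchy matrix on $(\bigcup_aA_a)\times B$, so it is MDS.
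\end{IEEEproof}

\section{A Bandwidth-Optimal Family}\label{sec:bw}
We now choose the layers so that the coefficients of each piece can be varied independently of the others.

\subsection{The Construction}
\begin{constr}\label{con:main}
Fix $m\in[2:K+1]$. Let $\eta\ge0$ be the least integer with $(m-1)2^\eta\ge K$, and put $N=m2^\eta$, so that $K<N\le4K$. Let $G=\mathrm{GL}_R(\F_4)$ and $L=\mathrm{lcm}(1,\dots,mR)$. Apply Construction~\ref{con:shift} with
\[
\Omega=\Z_N\times G^{[0:\eta]\times\Z_m}\times[0:L-1],\qquad \tau(o,g,c)=(o+1,g,c),
\]
\[
p(o,g,c)=v_o\;g_{0,o}\;g_{1,\lfloor o/2\rfloor}\cdots g_{\eta,\lfloor o/2^\eta\rfloor}.
\]
The second index of $g$ is read modulo $m$. This is well defined because $m2^j$ divides $N$ for $j\le\eta$. The field $\F_q\supseteq\F_4$ and the vectors $v_o\in\F_q^R$ are chosen as follows.
\end{constr}

Let $\mathcal F$ be a list of nonzero polynomials, each in the entries of at most $R$ vectors of length $R$. It contains all minors of a generic $R\times R$ matrix, together with the polynomials named in the proof of Lemma~\ref{lem:repair}. Its size is $O_R(1)$, and its members have degree at most $R^2$. We require
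\begin{equation}\label{eq:generic}
f(v_{o_1}\gamma_1,\dots,v_{o_e}\gamma_e)\neq0\qquad\text{for all }f\in\mathcal F,\text{ all distinct }o_1,\dots,o_e,\text{ and all }\gamma_1,\dots,\gamma_e\in G.
\end{equation}
Each left side is a nonzero polynomial in the $v_o$, and the degrees add up to at most $|\mathcal F|R^2(N|G|)^R$. So the $v_o$ exist when $q$ exceeds this number. We take for $q$ the least power of $4$ that exceeds both this number and $mR$. Then $q=O_R(K^R)$. Since $N>K$, condition \eqref{eq:generic} gives the superregularity required in Construction~\ref{con:shift}.

\begin{thm}[Universal Family]\label{thm:main}
For $m=K+1$, Construction~\ref{con:main} gives a linear family $\{\cC(k,r):k\le K,\ r\le R\}$ with $q=O_R(K^R)$ and $\alpha=2^{O(KR^2)}$ that has the following properties.
\begin{itemize}
\item[(a)] The conclusions of Theorem~\ref{thm:access} hold.
\item[(b)] Every conversion with $k\ne k'$, in any pattern, can be performed with bandwidth $k-\Phi$ from each initial stripe. This is optimal if no stripe is exceptional. In every case, the saving over re-encoding is at least half of the largest possible saving.
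\item[(c)] Every conversion with $k=k'$ can be performed with optimal bandwidth.
\item[(d)] In each $\cC(k,r)$, any $h\ge1$ disks can be rebuilt from any $d\ge k$ others with the cut-set bandwidth \eqref{eq:cut}.
\end{itemize}
\end{thm}

\begin{thm}[Polynomial Sub-Packetization]\label{thm:poly}
Let $K\ge2$, $0<\varepsilon\le1$ and $m=1+\min\{K,\lceil 2R(R+1)/\varepsilon\rceil\}$. Then Construction~\ref{con:main} has $\alpha=K^{O(R^4/\varepsilon)}$ and satisfies (a) and (c). Every conversion with $k\ne k'$ can be performed with bandwidth at most $(1+\varepsilon)(k-\Phi)$ from each initial stripe. For merges, and whenever $r'\ge r$, the optimal value $k-\Phi$ is attained.
\end{thm}

For fixed $R\ge2$, property (d) forces $\alpha=2^{\Omega(K)}$ for linear codes~\cite{AG}. The exponent in Theorem~\ref{thm:main} therefore has the right order in $K$.

The proofs occupy the rest of this section. We twice use the fact that a nonzero polynomial over an extension of $\F_4$, of degree at most $3$ in each variable, is nonzero at some point with coordinates in $\F_4$~\cite[Lem.~2.1]{Alon}. A matrix in $\mathrm{GL}_r(\F_4)$ is viewed as an element of $G$ by appending an identity block.

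\subsection{Grouping the Layers}
Fix $k\le K$, an \emph{offset} $o\in[0:N-1]$, and a \emph{scale} $j\in[0:\eta]$ with $(m-1)2^j\ge k$. Positions $i\in[0:k-1]$ with the same value of $\lfloor(o+i)/2^j\rfloor$ form a \emph{block}.

\begin{lem}\label{lem:group}
Let $1\le s\le mR$. For $a\in[0:s-1]$ and $i\in[0:k-1]$, let $\gamma_{a,i}\in G$ depend only on $a$ and the block of $i$. Then the layers with offset $o$ can be partitioned into groups $(\omega_0,\dots,\omega_{s-1})$, each with a base point $\omega\in\Omega$ such that
\[
p(\tau^i\omega_a)=p(\tau^i\omega)\,\gamma_{a,i}\qquad\text{for all }a\text{ and }i.
\]
\end{lem}
\begin{IEEEproof}
The block indices $b=\lfloor(o+i)/2^j\rfloor$ form at most $m$ consecutive integers, so they are distinct modulo $m$. For each of them put
\[
C_b=g_{j+1,\lfloor b/2\rfloor}\cdots g_{\eta,\lfloor b/2^{\eta-j}\rfloor}.
\]
Let $\pi_a(g)$ be obtained from $g$ by replacing each $g_{j,b}$ with $g_{j,b}C_b\gamma_{a,i}C_b^{-1}$, where $i$ lies in block $b$. The $C_b$ do not change, so $\pi_a$ is a permutation. It multiplies the coefficient vector at position $i$ on the right by $\gamma_{a,i}$. For each $g$ and each $c\in[0:L/s-1]$, form the group $\omega_a=(o,\pi_a(g),cs+a)$ with base point $(o,g,0)$. These groups partition the layers with offset $o$.
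\end{IEEEproof}

The lemma applies at scale $\eta$ whenever $\gamma_{a,i}$ is independent of $i$. If $m=K+1$, it applies at scale $0$ to arbitrary $\gamma_{a,i}$.

Each disk has $s$ sub-symbols in a group. They form its \emph{group vector}, which for data disk $i$ is $x_i=(X_i(\tau^i\omega_a))_a$. For an interval $I$, put $w_{I,b}=\sum_{i\in I}p_b(\tau^i\omega)\,x_i\in\F_q^s$. If $\gamma_{a,i}=\gamma_a$ for all $i\in I$, then
\begin{equation}\label{eq:w}
z_I(\omega_a)=\big(w_{I,1}(a),\dots,w_{I,R}(a)\big)\,\gamma_a .
\end{equation}
Let $\cM\subseteq\F_q^s$ be a linear MDS code of dimension $r$. A disk can send its group vector modulo $\cM$ using $s-r$ sub-symbols. If all disks in $I$ do so, the coordinator learns every $w_{I,b}$ modulo $\cM$.

\subsection{Conversion Procedures}
\begin{lem}[Increasing the Redundancy]\label{lem:up}
Let $r<r'$ and let $I$ be a piece. With bandwidth $k-(|I|-r')r/r'$, the coordinator can learn all data outside $I$ and the first $r'$ coordinates of $z_I$.
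\end{lem}
\begin{IEEEproof}
Group the layers with $s=r'$, letting $\gamma_{a,i}$ shift the first $r'$ coordinates cyclically by $a$. The coordinator reads all parities and all data outside $I$. Each disk in $I$ sends its group vectors modulo $\cM$.

The coordinator now knows the first $r$ coordinates of every $z_I(\omega_a)$. By \eqref{eq:w}, these contain $r$ distinct entries of $w_{I,b}$ for each $b\le r'$. Since $w_{I,b}$ is known modulo $\cM$, they determine it. Then \eqref{eq:w} gives the required coordinates. The bandwidth is $r+k-|I|+|I|(r'-r)/r'$, as stated.
\end{IEEEproof}

When $r>r'$, the surplus parities can be used to separate several pieces. We first illustrate this.

\begin{example}
Consider the split $(2k',2)\to(k',1)$ with $m=K+1$. Take $s=3$, let $\cM$ be the zero-sum code, and let $\theta\in\F_4\setminus\{0,1\}$. Use the identity matrix on the first piece $I_1$. On the second piece $I_2$ use
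\[
\gamma_0=\begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad\gamma_1=\begin{bmatrix}1&0\\0&1\end{bmatrix},\qquad\gamma_2=\begin{bmatrix}\theta&0\\0&1\end{bmatrix}.
\]
Put $U=w_{I_1,1}$ and $V=w_{I_2,1}$. Each data disk sends the sum of its group vector, which reveals $\sum_aU(a)$ and $\sum_aV(a)$. The first parity disk sends $U(0)+V(0)$, $U(1)+V(1)$ and $U(2)+\theta V(2)$, and their sum reveals $V(2)$. The second parity disk sends its sum, which is $V(0)$ plus known terms. So $U$ and $V$ are determined. The bandwidth is $(2k'+4)/3$, in agreement with \eqref{eq:split}.
\end{example}

\begin{lem}[Separating Several Pieces]\label{lem:down}
Let $r>r'$ and fix an offset and a scale as above. Let $I_1,\dots,I_t$, with $1\le t\le m$, be intervals no two of which meet the same block. In the layers with this offset, the coordinator can learn all data outside the intervals and the first $r'$ coordinates of each $z_{I_\ell}$. The number of sub-symbols downloaded per layer is
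\[
k-\frac{r\sum_{\ell}(|I_\ell|-r')}{tr'+\delta}.
\]
\end{lem}
\begin{IEEEproof}
Put $s=tr'+\delta$, so that $r\le s\le mR$. Group the layers using
\[
\begin{bmatrix}\mathbf A_{a,\ell}&\mathbf B_{a,\ell}\\ \mathbf 0&\mathbf I_\delta\end{bmatrix},\qquad \mathbf A_{a,\ell}\in\mathrm{GL}_{r'}(\F_4),\quad \mathbf B_{a,\ell}\in\F_4^{r'\times\delta},
\]
on the blocks that meet $I_\ell$, and the identity on all other blocks. These matrices are chosen below.

The first $r'$ parity disks and the data disks outside the intervals send everything. All other disks send their group vectors modulo $\cM$. The parity disks thus send $r's+\delta(s-r)=rtr'$ sub-symbols per group. The data disks send $sk-r\sum_\ell|I_\ell|$. Dividing the total by $s$ gives the stated cost.

By linearity, it suffices to show that the desired coordinates vanish when all downloads vanish. In that case the data outside the intervals is zero, and every $w_{I_\ell,b}$ lies in $\cM$. Put $w_\ell(a)=(w_{I_\ell,b}(a))_{b\le r'}$. By \eqref{eq:w}, the parity downloads give
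\begin{align}
\sum_\ell w_\ell(a)\mathbf A_{a,\ell}&=0&&\text{for }a\in[0:s-1],\label{eq:top}\\
\Big(\sum_\ell w_\ell(a)\mathbf B_{a,\ell}(:,e)\Big)_a&\in\cM&&\text{for }e\in[\delta].\label{eq:bot}
\end{align}
In \eqref{eq:bot} we have dropped the term $\sum_\ell w_{I_\ell,r'+e}$, which lies in $\cM$. The unknowns are $tr'$ codewords of $\cM$, so this is a square system of order $rtr'$. Its determinant $\Delta$ depends on the matrices $\mathbf A,\mathbf B$ and on $\cM$, but not on the group. We need $\Delta\neq0$.

First allow singular $\mathbf A_{a,\ell}$. Let $Q_1,\dots,Q_\delta$ be successive cyclic intervals of length $s-r$ in $[0:s-1]$. Give layer $a$ one \emph{slot} for each of its $r'$ equations in \eqref{eq:top}, and one slot for each $e$ with $a\in Q_e$. There are $rtr'$ slots in total, and the numbers of slots in two layers differ by at most one. So no layer has more than $\lceil rtr'/s\rceil\le tr'$ slots.

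List the slots layer by layer and assign the $tr'$ unknown codewords to them cyclically. Each codeword receives $r$ slots, and they lie in distinct layers. Choose zero-one matrices so that the expression for each slot is entry $a$ of its assigned codeword. Set $\mathbf B_{a,\ell}(:,e)=0$ for $a\notin Q_e$.

The vector in \eqref{eq:bot} is now a codeword of $\cM$ of weight at most $s-r$, so it is zero. Thus all slot expressions vanish. Each unknown codeword then has $r$ zero entries and is zero. Hence $\Delta$ is a nonzero polynomial.

Each entry of an $\mathbf A_{a,\ell}$ or $\mathbf B_{a,\ell}$ enters the system through a matrix of rank at most one, so $\Delta$ has degree at most one in it. Therefore $\Delta\prod_{a,\ell}\det\mathbf A_{a,\ell}$ has degree at most two in each variable, and is nonzero at some point over $\F_4$. With this choice, every $w_\ell(a)$ is zero. So are the desired coordinates, which equal $w_\ell(a)\mathbf A_{a,\ell}$.
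\end{IEEEproof}

\subsection{Repair}
\begin{lem}\label{lem:repair}
Suppose that $m=K+1$, or that only parity disks fail. Then $h$ failed disks of $\cC(k,r)$ can be rebuilt from any $d\ge k$ other disks, each sending $h\alpha/(h+d-k)$ sub-symbols.
\end{lem}
\begin{IEEEproof}
Put $s=h+d-k$. Then $h\le s\le r$, and $r-s$ disks are \emph{idle}, that is, neither failed nor helping. For a base point $\omega$, give data disk $i$ the \emph{check vector} $H_i\in\F_q^r$ formed by the first $r$ coordinates of $p(\tau^i\omega)$. Give parity disk $j$ the $j$-th unit vector. The characteristic is two, so the parity checks of layer $\omega$ say that the sub-symbols, weighted by these vectors, sum to zero.

For each $a\in[0:s-1]$, take $\Lambda_a\in\mathrm{GL}_r(\F_4)$ that agrees with the identity in the rows of the surviving parities. Take also $\Gamma_{a,f}\in\mathrm{GL}_r(\F_4)$ for each failed data disk $f$. Group the layers with $\gamma_{a,f}=\Gamma_{a,f}\Lambda_a^{-1}$ on failed data disks and $\gamma_{a,i}=\Lambda_a^{-1}$ on the others. Lemma~\ref{lem:group} permits this under either hypothesis.

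Multiply the parity checks of layer $\omega_a$ on the right by $\Lambda_a$. Every surviving disk $i$ then has its original check vector $H_i$, for all $a$. A failed disk $f$ has a check vector $H_{a,f}$. It equals $H_f\Gamma_{a,f}$ for a data disk, and the corresponding row of $\Lambda_a$ for a parity disk.

Fix $c_0,\dots,c_{s-1}\in\F_q^h$, any $h$ of which are independent. For a disk with group vector $x_i$, put $\xi_i=\sum_ax_i(a)c_a$. Each helper sends its $\xi_i$. Tensor the checks of layer $\omega_a$ with $c_a$ and sum over $a$. This shows that the coordinator knows
\[
\sum_{f\text{ failed}}\ \sum_a x_f(a)\,c_a\otimes H_{a,f}+\sum_{i\text{ idle}}\xi_i\otimes H_i .
\]
These are $hr$ equations in $hs+h(r-s)=hr$ unknowns. The determinant $\Delta$ is a polynomial in the free entries of the $\Lambda_a$ and $\Gamma_{a,f}$, and in the check vectors of the failed and idle data disks. There are at most $h+r-s\le R$ such data disks.

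To see that $\Delta$ is a nonzero polynomial, make the idle check vectors independent and the failed ones nonzero. If singular matrices are allowed, the $H_{a,f}$ can then be chosen freely. Complete the idle check vectors to a basis with $b_0,\dots,b_{s-1}$. Number the failed disks $0,\dots,h-1$, and set $H_{a,f}=b_{(a+f)\bmod s}$. Each $b_x$ is paired with $h$ distinct vectors $c_a$, so the system is nonsingular.

Each matrix entry affects only one $H_{a,f}$, so $\Delta$ has degree at most one in it. The product of $\Delta$ with all $\det\Lambda_a$ and $\det\Gamma_{a,f}$ has degree at most two in each entry. Hence some choice of invertible matrices over $\F_4$ leaves $\Delta$ a nonzero polynomial in the data check vectors, of degree at most $R^2$.

This choice depends only on $r$, on the roles of the parity disks, and on the numbers of failed and idle data disks. We put the resulting $O_R(1)$ polynomials in $\mathcal F$. By \eqref{eq:generic}, the system is then nonsingular in every group.
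\end{IEEEproof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:poly}}
We have $\alpha=N|G|^{m(\eta+1)}L$, where $|G|\le4^{R^2}$, $L=2^{O(mR)}$ and $\eta\le\lceil\log_2K\rceil$. For $m=K+1$ we have $\eta=0$. This gives both bounds on $\alpha$.

Property (a) is Theorem~\ref{thm:access}. Property (d) follows from Lemma~\ref{lem:repair}, or from decoding when that is cheaper. For (c), either discard parities, or rebuild the missing parities of $\cC(k,r')$ in the same way. Only parity disks are rebuilt, so (c) holds for every $m$.

Now let $k\ne k'$. By Lemma~\ref{lem:reduce}, we may treat each initial stripe separately. If $\Phi=0$, read all the data. Otherwise let $t$ be the least index attaining the maximum in \eqref{eq:phi}, so that $\kappa_t>r'$. Note that $t=1$ in a merge and whenever $r\le r'$.

If $t=1$ and $r\ge r'$, the procedure of Theorem~\ref{thm:access} has bandwidth $k-\Phi$. If $t=1$ and $r<r'$, so does that of Lemma~\ref{lem:up}.

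Suppose that $t\ge2$, so that $r>r'$. Use the least scale $j$ with $(m-1)2^j\ge k$, and treat each offset $o$ separately. From the right end of each of the $t$ largest pieces, remove at most $2^j-1$ positions, so that what remains is empty or ends at a position $i$ with $2^j\mid o+i+1$. Drop the remainders of size at most $r'$. No two of the surviving intervals meet the same block, so there are at most $m$ of them. Apply Lemma~\ref{lem:down} to these intervals, or read all the data if there are none. This gives the first $r'$ coordinates of $z_I$ for every piece $I$, since the removed positions are read in full.

Dropping a short remainder does not decrease the numerator of the saving, and it decreases the denominator. The saving is therefore at least
\[
\frac{r\sum_{\ell\le t}(\kappa_\ell-(2^j-1)-r')}{tr'+\delta}\ \ge\ \Phi-R(2^j-1).
\]
If $m=K+1$, then $j=0$ and the bandwidth is $k-\Phi$. Together with Lemma~\ref{lem:lower}, this proves (b).

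In general, the minimality of $j$ gives $2^j-1\le2k/(m-1)$. Since $t\ge2$, we have $\Phi\le rk/(r+r')$, and so $k-\Phi\ge k/(R+1)$. The bandwidth is thus at most
\[
(k-\Phi)\Big(1+\frac{2R(R+1)}{m-1}\Big).
\]
This proves Theorem~\ref{thm:poly}. \hfill\IEEEQED

\section{The Exceptional Splits Cannot Be Included}\label{sec:gap}
Throughout this section, $k=\lambda k'$ with $\lambda\ge2$, and $r'<k'<r$. Put
\[
\mu=\Big\lfloor\frac{r-1}{k'}\Big\rfloor,\qquad \rho=r-\mu k'\in[1:k'],\qquad \beta=\mu k'+(\lambda-\mu)r'.
\]
We use the following result of Wang and Hu~\cite[Thm.~1 and Sec.~4]{WH2}. For suitable $q$ and $\alpha$, there are MDS codes with a split $(k,r)\to(k',r')$ of bandwidth $\gamma^*$. Here $\gamma^*=\lambda r'$ if $r\ge k$. If $r<k$, then $\gamma^*$ is the minimum of $k(1-u)+S$ over all real $u,S$ with
\begin{equation}\label{eq:lp}
S\ge\lambda r'u,\qquad \rho S\ge r(\beta u-\mu k'),\qquad \big(r+(\lambda-\mu-1)r'\big)u\le r .
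\end{equation}
Their theorem gives this minimum in closed form. Their variables $x$ and $y$ are our $k(1-u)\alpha$ and $S\alpha$.

\begin{thm}\label{thm:gap}
Consider MDS codes with parameters $(k',r')$, $(k,r')$ and $(k,r)$ over a common alphabet, linear or not. Suppose that the conversion $(k,r)\to(k,r')$ and the merge $(k',r')\to(k,r')$ are bandwidth-optimal.
\begin{itemize}
\item[(i)] The split $(k,r)\to(k',r')$ has bandwidth at least $\gamma^*+c$, where $c>0$ depends only on $\lambda,k',r,r'$.
\item[(ii)] If $(\lambda-1)(r-r')\le k$, the split has bandwidth at least
\[
\lambda r'\,\frac{(\lambda-1)k'+r}{(\lambda-1)r'+r},
\]
and the family of Theorem~\ref{thm:main} attains this value.
\end{itemize}
\end{thm}
\begin{IEEEproof}
An optimal merge has bandwidth $r'$ per initial stripe. If the data disks of such a stripe have mean $\bar u$, then by \eqref{eq:avg} its bandwidth is at least $k'(1-\bar u)+r'\bar u$. Since $k'>r'$, we get $\bar u=1$, so the data disks send nothing. The parities of the $(k,r')$ code are therefore functions of the parities of the $\lambda$ short stripes. By the other hypothesis, they are also $r'$ of the parities of the $(k,r)$ code. Let $T\subseteq[r]$ index them.

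Now consider the split, and let $u$ be the mean of all its $u_i$. Its bandwidth is at least $k(1-u)+S$, and \eqref{eq:avg} gives $S\ge\lambda r'u$.

Let $1\le t\le\lambda$ with $tk'\le r$. Take as $E$ the union of $t$ random pieces, and as $A$ a random $r'$-subset of each other piece. Let $J$ consist of $T$ and $tk'-r'$ random other parities. The last sentence of Lemma~\ref{lem:key} applies. Averaging, and using $\sum_{j\notin T}(1-\sigma_j)\le r-S$, we obtain
\begin{equation}\label{eq:nest}
\big(tk'+(\lambda-t)r'\big)u\ \le\ S+\frac{tk'-r'}{r-r'}\,(r-S).
\end{equation}
If $r<k$, we may also take as $E$ a random $r$-subset of the union of $\mu+1$ random pieces, with $A$ as before and $J=[r]$. This gives the third inequality of \eqref{eq:lp}.

(i) These inequalities, together with $0\le u\le1$ and $0\le S\le r$, define a compact set that depends only on the parameters. It suffices to show that it has no point with $k(1-u)+S\le\gamma^*$. Suppose that $(u,S)$ is such a point.

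If $r\ge k$, then $S\ge\lambda r'u$ forces $u=1$ and $S=\lambda r'$. Now \eqref{eq:nest} with $t=1$ reads $k'-r'\le(k'-r')(r-\lambda r')/(r-r')$, which is false.

Let $r<k$. Then $1\le\mu\le\lambda-1$ and $\mu k'<r$, so $(\mu k'-r')/(r-r')<\mu k'/r$. Hence \eqref{eq:nest} with $t=\mu$ implies the second inequality of \eqref{eq:lp}, and it does so strictly unless $S=r$. In particular, $(u,S)$ is a minimizer of the program \eqref{eq:lp}.

The boundary lines of the first two inequalities in \eqref{eq:lp} meet at $u_1=r/(r+(\lambda-r/k')r')$. This value satisfies the third inequality, because $r/k'\le\mu+1$. For $u<u_1$, the first line bounds the region, and the objective strictly decreases along it. For $u>u_1$, the second line bounds the region, and the objective has slope $r\beta/\rho-k$ along it. So the second inequality is tight at every minimizer. If $r\beta>k\rho$, the first is tight as well.

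Tightness of the second inequality forces $S=r$, and then $\beta u=r$. The third inequality now gives $\beta\ge r+(\lambda-\mu-1)r'$, that is, $\rho\le r'$. Since $r>k'$ and $\beta>\lambda r'$, we get $r\beta>kr'\ge k\rho$. So the first inequality is tight, and $S=\lambda r'u<\beta u=r$. This is a contradiction.

(ii) For $t=1$, inequality \eqref{eq:nest} reads
\[
(r-k')S\ \ge\ \delta\big((\lambda-1)r'+k'\big)u-(k'-r')r .
\]
Its boundary meets the line $S=\lambda r'u$ at $u_0=r/(r+(\lambda-1)r')$. Along $S=\lambda r'u$, the function $k(1-u)+S$ decreases in $u$. Along the other line its slope is
\[
\frac{\delta((\lambda-1)r'+k')}{r-k'}-k=\frac{(k'-r')\big(k-(\lambda-1)\delta\big)}{r-k'}\ \ge\ 0 .
\]
The minimum is therefore $k-\lambda(k'-r')u_0$. This equals both the stated value and $k-\Phi$.
\end{IEEEproof}

\begin{example}
Take $\lambda=k'=2$, $r'=1$ and $r=4$. Considered alone, a split of an $[8,4]$ code into two $[3,2]$ codes needs bandwidth $2$. Suppose that the same codes also convert optimally into a common $[5,4]$ code. Then the split needs bandwidth $12/5$, and this is achievable.
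\end{example}

\begin{note}
The proof uses only that the split produces the same $\lambda$ short stripes that the merge would combine. These stripes may even use different codes. For the range $r'<r\le k'$, the value in (ii) is the optimum \eqref{eq:split} for a single split. So this formula, first obtained in~\cite{MRsplit}, remains the right one for families in a range where single splits can do better.
\end{note}

Theorems~\ref{thm:main} and~\ref{thm:gap} together give the following characterization.

\begin{cor}\label{cor:iff}
Let $\mathcal K$ and $\mathcal R$ be finite sets of positive integers. The following are equivalent.
\begin{itemize}
\item[(i)] There is a family indexed by $\mathcal K\times\mathcal R$ in which every merge, every split and every conversion with $k=k'$ can be performed with optimal bandwidth.
\item[(ii)] No $k'\in\mathcal K$ both properly divides an element of $\mathcal K$ and lies strictly between two elements of $\mathcal R$.
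\end{itemize}
When these hold, the family can be chosen linear, with optimal access cost and optimal repair bandwidth as well.
\end{cor}

\section{Conclusion}\label{sec:concl}
The one-step optima for merging, splitting and changing redundancy can be sustained indefinitely by one fixed family of MDS codes, together with optimal repair. The only exception is the range $r'<k'<r$ for splits, where we showed that it cannot be done.

Several questions remain. Our access-optimal and bandwidth-optimal procedures act on the same codes but are different procedures. In the latter, disks send linear combinations, so the amount read from disk is not minimized. We do not know whether a universal family can send stored sub-symbols only. We have also not determined the least bandwidth that a family can achieve on exceptional stripes outside the range of Theorem~\ref{thm:gap}(ii). Finally, the vectors $v_o$ are not explicit, and the sub-packetization is far from practical even in Theorem~\ref{thm:poly}. Explicit families with few layers would be valuable.

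\end{document}
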